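\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\lec}{\lesssim}
\newcommand{\LR}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of the nine-set theorem]{A short proof of the nine-set theorem\\ for the nonlinear Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71, 35B40}
\keywords{Klein-Gordon equation, ground state, scattering, blow-up, virial identity}

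\begin{abstract}
Nakanishi and Schlag classified the nonradial solutions of the focusing cubic Klein-Gordon equation in $\R^3$ up to energies slightly above the ground state. We give a short proof of their theorem, based on weak limits and one translation invariant virial functional. Neither the radial case nor scattering below the ground state is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The focusing cubic Klein-Gordon equation
\begin{equation}\label{NLKG}
 \ddot u-\Delta u+u=u^3,\qquad u:\R^{1+3}\to\R,
\end{equation}
is locally wellposed for $\vec u=(u,\dot u)$ in $\HH=H^1(\R^3)\times L^2(\R^3)$. For $f=(f_1,f_2)\in\HH$ we write $\|f\|^2=\|f_1\|_{H^1}^2+\|f_2\|_2^2$. The flow conserves the energy and the momentum,
\[
 E(f)=\tfrac12\|f\|^2-\tfrac14\|f_1\|_4^4,\qquad P(f)=\int_{\R^3}f_2\nabla f_1\,dx.
\]
Let $S(t)$ be the free Klein-Gordon group, which is unitary on $\HH$. A solution \emph{scatters} as $t\to\infty$ if $S(-t)\vec u(t)$ converges in $\HH$, and it \emph{blows up} if its interval of existence has a finite endpoint. Small solutions scatter, while those of negative energy blow up, by Levine~\cite{Lev}.

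Between these regimes lies the ground state $Q$, the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. Put $\vec Q=(Q,0)$ and
\[
 m=E(\vec Q),\qquad \QQ=\{\pm\vec Q(\cdot-y)\mid y\in\R^3\},\qquad d(f)=\dist_\HH(f,\QQ).
\]
Payne and Sattinger~\cite{PS} divided the region $E<m$ into a part where solutions are global and a part where they blow up. Ibrahim, Masmoudi and Nakanishi~\cite{IMN} proved scattering in the first part, by the method of Kenig and Merle~\cite{KM}. Nakanishi and Schlag then crossed the level $m$, for radial data in~\cite{NS1} and for general data in~\cite{NS2}. The latter work concerns the open set
\[
 \HH^\e=\{f\in\HH\mid E_{\min}(f)<m+\e^2\},
\]
where $E_{\min}=|E^2-|P|^2|^{1/2}\sign(E^2-|P|^2)$. If $E>|P|$, there is a Lorentz boost which turns $(E,P)$ into $(E_{\min},0)$, and the boosted solution is called \emph{normalized}; see Section~\ref{sec:Lor}. We give a new proof of the main result of~\cite{NS2}, which is Theorem~1.1 there.

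\begin{thm}[Nakanishi, Schlag]\label{thm:main}
There are $\e_0,C_*>0$ such that for $0<\e\le\e_0$, every solution $u$ of \eqref{NLKG} with $\vec u(0)\in\HH^\e$ has exactly one of the following behaviors in positive time:
\begin{itemize}
\item[(S)] it scatters;
\item[(B)] it blows up;
\item[(T)] it is trapped: it exists for all $t\ge0$, $E>|P|$, and the normalized solution $u'$ satisfies $d(\vec u'(t))\le C_*\e$ for all large $t$.
\end{itemize}
The same holds in negative time. With the future listed first and the past second, each of the nine combinations
\begin{center}\upshape
\begin{tabular}{lll}
(1) SS, & (2) BB, & (3) SB,\\
(4) BS, & (5) TS, & (6) ST,\\
(7) TB, & (8) BT, & (9) TT
\end{tabular}
\end{center}
occurs in $\HH^\e$. The data of each of the types \textup{(1)--(4)} form an open set.
\end{thm}

The proof in \cite{NS1,NS2} follows a solution along its whole orbit. Modulation equations and an ejection lemma describe how it leaves $\QQ$. A one-pass theorem forbids its return, and a sign functional records its fate. Scattering then comes from a Kenig-Merle argument, with a profile decomposition for the free flow, long-time perturbation theory and a boost of the critical element. This scheme is presented in the book~\cite{NSbook}. The one-pass theorem remains the basic tool in recent work, such as that of G\'omez and Krieger~\cite{GK} on effective bounds for radial solutions of \eqref{NLKG}, and that of Guo and Nakanishi~\cite{GN} on the Zakharov system.

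We use none of these steps, and look only at large times. At any energy, the blow-up set is open and all other solutions are bounded. Weak limits of a bounded solution as $t\to\infty$ neither receive nor emit radiation. A static decomposition in $H^1$ then shows that a nonscattering solution of low energy eventually stays near a set $\A$ which is compact modulo translations. The rest is done by the functionals
\[
 \iint (x_j-y_j)\,\chi\Bigl(\frac{x-y}R\Bigr)\,p_j(x)\,e(y)\,dx\,dy,
\]
where $p$ and $e$ are the momentum and energy densities and $\chi$ is a cutoff. They are translation invariant, so no center has to be tracked. The two components transverse to $P$ show that $E=m$ and $P=0$ on $\A$, without a boost. The sum of all three, slightly corrected, is strictly monotone near $\A$ as long as $d\gg\e$, and this gives (T). The nine sets are found by connectedness on a small circle around $\vec Q$.

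Most of the ingredients have precedents. The a priori bound is due to Cazenave~\cite{Caz}. The weak Duhamel formula at infinity and the resulting compact attractor come from Tao~\cite{Tao}. The passage to weak limits followed by a rigidity theorem goes back to Martel and Merle~\cite{MM}, and the minimization of the energy to~\cite{KM}. Two-point functionals originate in the interaction Morawetz estimate of~\cite{CKSTT}. Dodson and Murphy~\cite{DoMu} used them, with a scattering criterion akin to Lemma~\ref{lem:weak}(b), for the focusing Schr\"odinger equation below the ground state. Estimates of the form \eqref{intd}, obtained from a virial error which vanishes on $\QQ$, are due to Duyckaerts and Merle~\cite{DM}. Virial functionals in only some of the variables appear in Luo~\cite{Luo}, and Chen and Wang~\cite{CW} prove a planar coercivity estimate similar to Lemma~\ref{lem:var} for the energy-critical Schr\"odinger equation. What appears to be new is the use of the energy-momentum functional above as a Lyapunov function near $\A$, and the resulting route to Theorem~\ref{thm:main}.

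We do not reprove Theorem~1.2 of~\cite{NS2}, on the center-stable manifold, which rests on a separate dispersive analysis. We also treat only the equation \eqref{NLKG}.

\section{Preliminaries and a priori bounds}

The inner products of $L^2$ and $\HH$ are written $\LR{\cdot|\cdot}$ and $(\cdot|\cdot)$. A solution defined on all of $\R$ is called \emph{entire}. We take the following four classical facts for granted.

\smallskip\noindent\emph{Cauchy theory} \cite[Chapter 2]{NSbook}. Each $f\in\HH$ has a unique maximal solution $\vec u\in C(I;\HH)$, and $\|\vec u(t)\|\to\infty$ at a finite endpoint of $I$. On compact subintervals of $I$, solutions with nearby data exist and depend continuously on the data. The speed of propagation is at most one, and $C_0^\infty$ data give smooth solutions.

\smallskip\noindent\emph{The free flow} \cite[Chapter 2]{NSbook}. For Schwartz pairs $\phi$ and for $f\in\HH$,
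\begin{equation}\label{free}
 \|S(t)\phi\|_{L^\infty_x}\le C_\phi(1+|t|)^{-3/2},\qquad
 \|[S(t)f]_1\|_{L^2_tL^8_x\cap L^3_tL^6_x}\lec\|f\|.
\end{equation}
The second bound follows from the Strichartz estimate in $L^2_tB^{1/6}_{6,2}\cap L^\infty_tH^1$ by Sobolev embedding and interpolation.

\smallskip\noindent\emph{Lions' lemma} \cite[Lemma I.1]{Lions}. We say that a bounded sequence $f_n\in\HH$ \emph{vanishes} if $f_n(\cdot+x_n)\wto0$ for every sequence $x_n\in\R^3$. In that case the first components tend to $0$ in $L^3\cap L^4$.

\smallskip\noindent\emph{The ground state} \cite{Wein1,Wein2,Kwong,CGNT}. The function $Q$ and its derivatives decay exponentially, $\|Q\|_2^2=\|\p_jQ\|_2^2=m$, and $\|Q\|_4^4=4m$. For all $\varphi\in H^1$,
\begin{equation}\label{Sob}
 4m\|\varphi\|_4^4\le\|\varphi\|_{H^1}^4,
\end{equation}
with equality only for multiples of translates of $Q$. The operator $L_+=-\Delta+1-3Q^2$ has exactly one negative eigenvalue $-k^2$, where $k>0$. It is simple, with an eigenfunction $\rho>0$. The kernel of $L_+$ is spanned by the $\p_jQ$.

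\smallskip
Let $X=L^3_tL^6_x(t>0)$. Since $\|u^3\|_{L^1_tL^2_x}=\|u\|_X^3$, the usual contraction argument gives $\eta_0>0$ such that the solution with data $f$ lies in $X$ and scatters whenever
\begin{equation}\label{small}
 \|[S(t)f]_1\|_X<\eta_0.
\end{equation}
Conversely, if $u$ scatters, then $f=\vec u(T)$ satisfies \eqref{small} for large $T$. Hence the set $\Sc_+\subset\HH$ of data which scatter as $t\to\infty$ is open. Also, a scattering solution belongs to $X\cap L^\infty_tL^2_x\subset L^4_{t,x}$.

We shall use the translation invariant norm
\[
 |f|_*=\sup_{t\ge0}\|[S(t)f]_1\|_4\lec\|f\|.
\]
By \eqref{free} and density, $|S(t)f|_*\to0$ as $t\to\infty$ for each $f\in\HH$. If $f_n$ is bounded in $\HH$ and $|f_n|_*\to0$, then $f_n\wto0$, because any weak limit $g$ has $|g|_*=0$. Moreover $\|\varphi\|_6^3\le\|\varphi\|_4\|\varphi\|_8^2$, so \eqref{free} and \eqref{small} show that
\begin{equation}\label{crit}
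 |f|_*\|f\|^2\ll1\implies f\in\Sc_+.
\end{equation}

The next lemma, whose proof is that of~\cite{Caz}, contains everything we need about blow-up. For a solution $u$ let $M(t)=\|u(t)\|_2^2$. Then
\begin{equation}\label{Mdd}
 \ddot M=6\|\dot u\|_2^2+2\|u\|_{H^1}^2-8E\ge2\|\vec u\|^2-8E\ge2|\dot M|-8E.
\end{equation}

\begin{lem}\label{lem:bdd}
A solution blows up in positive time if and only if $\dot M(t)>4E$ for some $t\ge0$. In particular, the set $\B_+\subset\HH$ of such data is open. If $u$ exists for all $t\ge0$, then $E\ge0$ and
\begin{equation}\label{bdd}
 \|\vec u(t)\|^2\le\psi\bigl(E+e^{-2t}|\dot M(0)|\bigr),\qquad \psi(s):=Cse^{Cs},
\end{equation}
with an absolute constant $C$. If $u$ is entire, then $\|\vec u(t)\|^2\le\psi(E)$ for all $t$.
\end{lem}

\begin{proof}
Energy conservation gives
\begin{equation}\label{Gron}
 \Bigl|\frac{d}{dt}\|\vec u\|^2\Bigr|=2|\LR{u^3|\dot u}|\lec\|\vec u\|^4.
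\end{equation}
If $u$ blows up at $T>0$, then $\int_0^T\|\vec u\|^2dt=\infty$ by Gronwall's inequality, and $\dot M\to\infty$ by \eqref{Mdd}.

Now let $u$ exist for all $t\ge0$. If $\dot M(t_0)>4E$, then $\dot M-4E$ grows exponentially by \eqref{Mdd}, so $M\to\infty$. For large $t$ we then have $M\ddot M\ge6M\|\dot u\|_2^2\ge\frac32\dot M^2$. Thus $M^{-1/2}$ is positive, eventually concave, and tends to $0$, which is impossible. Hence $\dot M\le4E$, and $M\ge0$ forces $E\ge0$.

By \eqref{Mdd} again, $e^{2t}(\dot M+4E)$ is nondecreasing. So $\dot M(t)\ge-4E-e^{-2t}|\dot M(0)|$, and
\[
 2\int_t^{t+1}\|\vec u\|^2ds\le8E+\dot M(t+1)-\dot M(t)\le16E+e^{-2t}|\dot M(0)|.
\]
By \eqref{Gron}, $\|\vec u(t)\|^2\le\|\vec u(s)\|^2\exp(C\int_t^{t+1}\|\vec u\|^2)$ for $t\le s\le t+1$. Integration in $s$ gives \eqref{bdd}. For an entire solution, time reversal yields $|\dot M|\le4E$ on $\R$, and we let the initial time in \eqref{bdd} tend to $-\infty$.
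\end{proof}

\section{Nonradiating solutions}

Let $u$ be a bounded solution on $I=[-T,\infty)$, or on $I=\R$, in which case we put $T=\infty$. For a Schwartz pair $\phi$, Duhamel's formula and \eqref{free} give
\begin{equation}\label{Duh}
 \Bigl|\frac{d}{dt}\bigl(S(-t)\vec u(t)\,\big|\,\phi\bigr)\Bigr|=\bigl|\LR{u(t)^3|[S(t)\phi]_2}\bigr|\le C_\phi(1+|t|)^{-3/2}\|u(t)\|_3^3,
\end{equation}
with the same constant for all translates of $\phi$. The right side is integrable. Therefore $S(-t)\vec u(t)$ has weak limits $u^-$ and $u^+$ at the left and right ends of $I$. Replacing $u$ by $u(\tau+\cdot)$ replaces them by $S(\tau)u^\pm$.

We call an entire solution $w$ \emph{nonradiating} if $w^+=w^-=0$. Let $\NN$ be the set of nonzero nonradiating solutions. It contains $Q$, by \eqref{free}. No $w\in\NN$ scatters: otherwise $\|\vec w(t)\|\to\|w^+\|=0$, so $E=0$, and $w=0$ by Lemma~\ref{lem:bdd}. Since small solutions scatter, the same lemma shows that
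\[
 m_*:=\inf_{w\in\NN}E(\vec w)\in(0,m].
\]
The set
\[
 \A:=\{\vec w(0)\mid w\in\NN,\ E(\vec w)=m_*\}
\]
is invariant under the flow, translations and rotations.

A sequence of solutions $u_n$ on intervals $I_n$ as above is called \emph{quiet} if it is uniformly bounded in $\HH$, no $u_n$ scatters as $t\to\infty$, and
\[
 T_n\to\infty,\qquad |u_n^+|_*+|u_n^-|_*\to0.
\]
Subsequences and spatial translates of quiet sequences are quiet. Any sequence in $\NN$ with bounded energy is quiet. So is $u(t_n+\cdot)$, if $t_n\to\infty$ and $u$ is a nonscattering solution on $[0,\infty)$.

\begin{lem}\label{lem:weak}
Let $u_n$ be quiet.
\begin{itemize}
\item[(a)] Along a subsequence, $\vec u_n(t)\wto\vec w(t)$ for every $t\in\R$, where $w$ is a nonradiating solution, possibly zero.
\item[(b)] The sequence $\vec u_n(0)$ does not vanish.
\end{itemize}
\end{lem}

\begin{proof}
(a) The maps $\vec u_n$ are uniformly Lipschitz with values in $L^2\times H^{-1}$. By the Arzel\`a-Ascoli theorem, a subsequence converges weakly in $\HH$ at every time. Rellich's theorem gives $u_n(t)^3\wto w(t)^3$ in $L^2$. Hence $w$ satisfies Duhamel's formula, and is an entire solution. By \eqref{Duh},
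\[
 \bigl|\bigl(S(-t)\vec u_n(t)-u_n^\pm\,\big|\,\phi\bigr)\bigr|\lec_\phi|t|^{-1/2}\qquad(t\in I_n,\ \pm t>0).
\]
Since $u_n^\pm\wto0$, we get $w^\pm=0$ by letting first $n\to\infty$ and then $t\to\pm\infty$.

(b) Suppose that $\vec u_n(0)$ vanishes. Apply (a) to arbitrary translates. The limits have zero data, so they are zero by uniqueness. Thus $\vec u_n(s)$ vanishes, and $\|u_n(s)\|_3\to0$, for every fixed $s$. For any $t_n\ge0$ and $x_n\in\R^3$, the estimate used in \eqref{Duh} gives
\[
 \bigl|\bigl(S(t_n)(\vec u_n(0)-u_n^-)\,\big|\,\phi(\cdot-x_n)\bigr)\bigr|
 \le C_\phi\int_{-T_n}^0\frac{\|u_n(s)\|_3^3}{(1+t_n+|s|)^{3/2}}\,ds.
\]
This tends to $0$ by dominated convergence. As $t_n$ and $x_n$ are arbitrary, Lions' lemma yields $|\vec u_n(0)-u_n^-|_*\to0$. So $|\vec u_n(0)|_*\to0$, and $u_n$ scatters for large $n$ by \eqref{crit}, a contradiction.
\end{proof}

\begin{cor}\label{cor:L4}
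A solution on $[0,\infty)$ scatters if and only if it belongs to $L^4_{t,x}(t>0)$.
\end{cor}

\begin{proof}
Necessity was noted after \eqref{small}. If $u$ does not scatter, Lemma~\ref{lem:weak} provides translates of a subsequence of $u(n+\cdot)$ with a nonzero weak limit. Then $\|u\|_{L^4((n,n+1)\times\R^3)}$ does not tend to $0$.
\end{proof}

\begin{prop}\label{prop:cpt}
Let $u_n$ be quiet, with $\limsup E(\vec u_n)\le m_*$. Then a subsequence of $\vec u_n(0)$ converges in $\HH$, after translations, to a point of $\A$. In particular, $\A$ is nonempty and compact modulo translations.
\end{prop}

\begin{proof}
We pass to subsequences freely. Suppose that we have found $\ell\ge0$ sequences $x_n^j$ such that $|x_n^i-x_n^j|\to\infty$ for $i\ne j$ and $\vec u_n(0,\cdot+x_n^j)\wto f^j\ne0$. The remainder
\[
 r_n=\vec u_n(0)-\sum_{j\le\ell}f^j(\cdot-x_n^j)
\]
satisfies $r_n(\cdot+x_n^j)\wto0$ for each $j\le\ell$. Hence
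\[
 \|\vec u_n(0)\|^2=\sum_{j\le\ell}\|f^j\|^2+\|r_n\|^2+o(1).
\]
If $r_n$ does not vanish, then $r_n(\cdot+x_n^{\ell+1})\wto f^{\ell+1}\ne0$ for some $x_n^{\ell+1}$. This sequence must diverge from the earlier ones. So $f^{\ell+1}$ is also the weak limit of $\vec u_n(0,\cdot+x_n^{\ell+1})$, and we continue.

By Lemma~\ref{lem:weak}(a), each $f^j$ is the initial value of an element of $\NN$. Thus $\frac12\|f^j\|^2\ge E(f^j)\ge m_*$, and the process stops with a vanishing remainder. By Lemma~\ref{lem:weak}(b), it stops at some $\ell\ge1$. Lions' lemma now gives $\|u_n(0)\|_4^4\to\sum_j\|f_1^j\|_4^4$, so
\[
 E(\vec u_n)=\sum_{j\le\ell}E(f^j)+\tfrac12\|r_n\|^2+o(1).
\]
Therefore $\ell=1$, $E(f^1)=m_*$ and $r_n\to0$. For the last assertion, take $u_n\in\NN$ with $E(\vec u_n)\to m_*$.
\end{proof}

\section{Variational estimates}

For $\varphi\in H^1$ put
\[
 K_j(\varphi)=\|\p_j\varphi\|_2^2-\tfrac14\|\varphi\|_4^4\quad(j=1,2,3),\qquad K=K_1+K_2+K_3.
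\]
These functionals vanish at $Q$. The sum $K$ is the usual virial functional, called $K_2$ in \cite{NS1,NS2}. We also note that \eqref{Sob} implies
\begin{equation}\label{well}
 E(f)\ge\tfrac12\|f_2\|_2^2+m-\frac{(\|f_1\|_{H^1}^2-4m)^2}{16m}.
\end{equation}

\begin{lem}\label{lem:var}
Let $w$ be an entire solution with $E\le m$. Then at every time $\|w\|_{H^1}^2\le4m$ and
\begin{equation}\label{plane}
 K_2(w)+K_3(w)\ge\frac1{2m}\|\dot w\|_2^2\bigl(\|\p_2w\|_2^2+\|\p_3w\|_2^2\bigr).
\end{equation}
Moreover, $K(w(t))>0$ unless $w(t)=0$ or $\vec w(t)\in\QQ$.
\end{lem}

\begin{proof}
If $\|w\|_{H^1}^2=4m$ at some time, then by \eqref{well} we have $\dot w=0$ and equality in \eqref{Sob} at that time. So $\vec w$ is a fixed point of $\QQ$, and the lemma holds. Otherwise $\|w\|_{H^1}^2-4m$ has a constant sign. If it were positive, \eqref{Mdd} would make $M$ strictly convex on $\R$, whereas $M$ is bounded. Hence $\|w\|_{H^1}^2<4m$ at all times.

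Fix a time at which $w\ne0$. Put
\[
 a=\|w\|_2,\quad b=\|\p_1w\|_2,\quad g=\|\p_2w\|_2^2+\|\p_3w\|_2^2,\quad \mu=1-\frac{ab}m.
\]
Applying \eqref{Sob} to $w(\alpha x_1,\beta x_2,\beta x_3)$ with $\alpha=a/b$ and $\beta^2=2a^2/g$, we obtain $\|w\|_4^4\le2abg/m$. In other words, $K_2+K_3\ge\mu g$. Since
\[
 2m\ge2E=\|\dot w\|_2^2+(a-b)^2+2m(1-\mu)+K_2+K_3,
\]
it follows that
\begin{equation}\label{mu}
 \|\dot w\|_2^2+(a-b)^2\le\mu(2m-g).
\end{equation}
If $\mu<0$, then $g\ge2m$ and $\|w\|_{H^1}^2\ge2ab+g>4m$, which was excluded. So $\mu\ge0$. Then \eqref{mu} gives $\|\dot w\|_2^2\le2m\mu$, which proves \eqref{plane}.

The same argument applies to each coordinate axis. Thus $2K$ is the sum of the three nonnegative quantities $K_i+K_j$, $i<j$. If $K=0$, then $\mu=0$ for each axis, and \eqref{mu} gives $\|w\|_2^2=\|\p_jw\|_2^2=m$ for all $j$. This contradicts $\|w\|_{H^1}^2<4m$.
\end{proof}

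Near $\QQ$ we need a quantitative estimate. It is a variant of the coercivity bounds of~\cite{Wein2}.

\begin{lem}\label{lem:coer}
There are $\delta_0,C_0>0$ such that if $d(f)\le\delta_0$ and $E(f)\le m+\e^2$ with $\e>0$, then
\[
 d(f)\le C_0\bigl(\e+|K(f_1)|\bigr).
\]
\end{lem}

\begin{proof}
For small $\delta_0$ the distance $d(f)$ is attained, and by symmetry we may assume that it is attained at $\vec Q$. Then $v=f_1-Q$ is orthogonal in $H^1$ to $\ker L_+$. Let $h=x\cdot\nabla Q+\frac32Q$. A direct calculation gives
\[
 L_+h=-2\Delta Q-3Q^3=K'(Q),\qquad\LR{L_+h|h}=-3m.
\]
Taylor expansion therefore yields
\[
 2(E(f)-m)+\frac2{3m}K(f_1)^2=\|f_2\|_2^2+B(v)+O(\|v\|_{H^1}^3),
\]
where $B(v)=\LR{L_+v|v}+\frac2{3m}\LR{L_+h|v}^2$. It suffices to show that $B(v)\gtrsim\|v\|_{H^1}^2$.

Write $v=sh+v'$ with $\LR{L_+h|v'}=0$. Then $B(v)=3ms^2+\LR{L_+v'|v'}$. Since $L_+$ has only one negative direction, it is nonnegative on the hyperplane $\LR{L_+h|\cdot}=0$. If $B(v)=0$, then $s=0$, and by the Cauchy-Schwarz inequality $L_+v'$ annihilates this hyperplane as well as $h$. So $v\in\ker L_+$, whence $v=0$. Thus $B$ is positive definite on the $H^1$-orthogonal complement of $\ker L_+$. As $B(v)-\|v\|_{H^1}^2$ is weakly continuous, $B$ is coercive there.
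\end{proof}

\section{The two-point virial identity}

The densities
\begin{gather*}
 e=\tfrac12(\dot u^2+|\nabla u|^2+u^2)-\tfrac14u^4,\qquad p_j=\dot u\,\p_ju,\\
 \sigma_{ji}=\p_ju\,\p_iu+\delta_{ji}\bigl[\tfrac12(\dot u^2-|\nabla u|^2-u^2)+\tfrac14u^4\bigr]
\end{gather*}
are continuous polynomial maps from $\HH$ to $L^1(\R^3)$. Along solutions they obey
\begin{equation}\label{cons}
 \p_te=\sum_i\p_ip_i,\qquad\p_tp_j=\sum_i\p_i\sigma_{ji}.
\end{equation}
We also have
\[
 \frac d{dt}\LR{u|\dot u}=Y(\vec u):=\|\dot u\|_2^2-\|u\|_{H^1}^2+\|u\|_4^4,\qquad\int\sigma_{jj}\,dx=K_j+\tfrac12Y.
\]

Fix $\chi\in C_0^\infty(\{|z|<2\})$ with $\chi(z)=1$ for $|z|\le1$. For $R\ge1$ let $\gamma_j(z)=z_j\chi(z/R)$ and $\beta_{ji}=\delta_{ji}-\p_i\gamma_j$. The functions $\beta_{ji}$ are bounded uniformly in $R$, and vanish for $|z|\le R$. Define
\begin{align*}
 V_j(f)&=\iint\gamma_j(x-y)\,p_j(x)\,e(y)\,dx\,dy+\tfrac12E(f)\LR{f_1|f_2},\\
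 Z_j(f)&=\sum_i\iint\beta_{ji}(x-y)\bigl[\sigma_{ji}(x)e(y)-p_j(x)p_i(y)\bigr]dx\,dy.
\end{align*}
Both are invariant under translations and under $f\mapsto-f$. Using \eqref{cons} and integrating by parts once in $x$ and once in $y$, we find
\begin{equation}\label{vir}
 \frac d{dt}V_j(\vec u)=-E\,K_j(u)+P_j^2+Z_j(\vec u).
\end{equation}
The computation is valid for $C_0^\infty$ data, and extends to all solutions because every term is continuous on $\HH$. On bounded subsets of $\HH$,
\begin{equation}\label{Vbd}
 |V_j(f)|+|\LR{f_1|f_2}|\lec_R\|f_2\|_2\le d(f).
\end{equation}

\begin{lem}\label{lem:err}
For every $\eta>0$ there are $R\ge1$ and $\delta\in(0,1)$ such that $|Z_j(f)|\le\eta\,d(f)$ for $j=1,2,3$ whenever $\dist(f,\A)<\delta$.
\end{lem}

\begin{proof}
We work in the bounded set $\dist(f,\A)<1$. The polynomial $Z_j$ and its first two derivatives are bounded on bounded sets, uniformly in $R$. Since $\A$ is compact modulo translations, $\sup_\A|Z_j|\to0$ as $R\to\infty$. Hence
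\begin{equation}\label{Z1}
 |Z_j(f)|\le o_R(1)+C\dist(f,\A).
\end{equation}
Applying \eqref{vir} to the solution $Q$ gives $Z_j(\vec Q)=0$. At $\vec Q$ we have $p=0$, while $e$ and $\sigma$ decay exponentially. Their derivatives in a direction $v\in\HH$ are bounded pointwise by $|v_1|+|\nabla v_1|$ times an exponentially decaying weight. On the support of $\beta_{ji}(x-y)$, either $|x|\ge R/2$ or $|y|\ge R/2$. So $\|Z_j'(\vec Q)\|\to0$ as $R\to\infty$, and Taylor's formula gives
\begin{equation}\label{Z2}
 |Z_j(f)|\le\bigl(o_R(1)+Cd(f)\bigr)d(f).
\end{equation}
Use \eqref{Z2} where $d(f)\le\eta/(2C)$ and \eqref{Z1} elsewhere, with $R$ large and $\delta$ small.
\end{proof}

We first apply \eqref{vir} in the directions transverse to the momentum.

\begin{prop}\label{prop:rigid}
We have $m_*=m$, and $P=0$ on $\A$. In particular, $\vec Q\in\A$.
\end{prop}

\begin{proof}
Let $w$ be a solution in $\A$, rotated so that $P_2=P_3=0$. By Lemma~\ref{lem:var}, $\kappa(t):=(K_2+K_3)(w(t))\ge0$. Sum \eqref{vir} over $j=2,3$. Then \eqref{Vbd} and Lemma~\ref{lem:err} give, for every $\eta>0$,
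\[
 m_*\int_0^T\kappa\,dt\le C_\eta+C\eta T\qquad(T>0).
\]
So $\int_n^{n+1}\kappa\,dt\to0$ along a subsequence of the integers. Along a further subsequence, translates of $\vec w(n)$ converge to the initial value of a solution $z$ in $\A$. By continuous dependence, $(K_2+K_3)(z(t))=0$ for $0\le t\le1$.

By \eqref{plane}, at each such time either $z(t)=0$ or $\dot z(t)=0$. Hence $\|z(t)\|_2$ is constant on $[0,1]$. The constant is positive because $z\not\equiv0$, so $z$ is stationary. It follows that $P(\vec w)=P(\vec z)=0$ and $\|z\|_{H^1}^2=\|z\|_4^4$. Now \eqref{Sob} gives $m_*=\frac14\|z\|_{H^1}^2\ge m$.
\end{proof}

Next we use all three directions.

\begin{prop}\label{prop:trap}
There are $\delta_*,C_*>0$ with the following property. Let $\e>0$, and let $u$ be a solution with $E\le m+\e^2$ and $\dist(\vec u(t),\A)<\delta_*$ for all $t\ge T$. Then $d(t):=d(\vec u(t))$ satisfies
\[
 d(t)\le C_*\e\ \text{ for all large }t,\qquad\sup_{t\ge T}d(t)\le C_*\bigl(\e+d(T)\bigr).
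\]
\end{prop}

\begin{proof}
For small $\theta>0$ let $\Phi(f)=\sum_jV_j(f)-\theta\LR{f_1|f_2}$. By \eqref{vir},
\[
 \frac d{dt}\Phi(\vec u)=-G+\sum_jZ_j,\qquad G:=EK-|P|^2+\theta Y.
\]
We claim that $\theta,\delta_*,c>0$ can be chosen, independently of $\e$, so that
\begin{equation}\label{G}
 |G(f)|\ge c\,d(f)\quad\text{if }\dist(f,\A)<\delta_*,\ E(f)\le m+\e^2,\ d(f)\ge2C_0\e.
\end{equation}

First let $d(f)\le\delta_0$. Lemma~\ref{lem:coer} gives $|K|\ge d/(2C_0)$, while $|E-m|+|P|+|Y|\lec d$. So \eqref{G} holds in this region once $\delta_0$ and $\theta$ are small. Fix $\delta_0$.

Next consider $\A'=\{f\in\A\mid d(f)\ge\delta_0/2\}$, which is compact modulo translations. On $\A'$ we have $G=mK+\theta Y$, by Proposition~\ref{prop:rigid}. By Lemma~\ref{lem:var}, $K\ge0$ on $\A'$, with equality only if $f_1=0$, in which case $Y=2m$. Hence $K$ has a positive lower bound on $\A'\cap\{Y\le m\}$, while $G\ge\theta m$ on the rest of $\A'$. Since $Y$ is bounded on $\A'$, we can fix $\theta$ so small that $G$ has a positive lower bound on $\A'$, and hence on a uniform neighborhood of $\A'$. For small $\delta_*$, this neighborhood contains every $f$ with $\dist(f,\A)<\delta_*$ and $d(f)\ge\delta_0$. As $d$ is bounded on these $f$, the claim follows.

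Choose $R$ and decrease $\delta_*$ according to Lemma~\ref{lem:err}, with $\eta=c/6$. Let $[t_1,t_2]\subset[T,\infty)$ be an interval on which $d(t)\ge2C_0\e$. On this interval the continuous function $\frac d{dt}\Phi(\vec u)$ has modulus at least $c\,d(t)/2$, so its sign is constant. By \eqref{Vbd},
\begin{equation}\label{intd}
 \int_{t_1}^{t_2}d(t)\,dt\lec d(t_1)+d(t_2).
\end{equation}
The points of $\QQ$ are stationary and $\vec u$ is bounded, so Gronwall's inequality gives $d(t)\le e^{C|t-s|}d(s)$. Thus $d$ is Lipschitz with $|\dot d|\le Cd$ almost everywhere, and \eqref{intd} implies
\[
 \max_{[t_1,t_2]}d\lec d(t_1)+d(t_2).
\]
Since $d$ is bounded, \eqref{intd} also gives $t_2-t_1\lec1/\e$. So every maximal interval of this kind is bounded. At its endpoints $d=2C_0\e$, except possibly at $t_1=T$. Both assertions follow.
\end{proof}

\section{Lorentz transforms}\label{sec:Lor}

Boosts are needed only to pass from $E$ to $E_{\min}$. After a rotation, a boost takes the form
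\[
 u'(t,x)=u(t\cosh\nu+x_1\sinh\nu,\ x_1\cosh\nu+t\sinh\nu,\ x_2,x_3).
\]
This formula involves negative times, so $u$ must first be extended outside a light cone. We do this as in~\cite{NS2}; see also~\cite{KSV}.

\begin{lem}\label{lem:Lor}
Let $u$ be a solution on $[0,\infty)$ and let $\nu\in\R$. Then $u'$ is a solution on some interval $[T',\infty)$. Its energy and momentum are
\begin{equation}\label{EP}
 E'=E\cosh\nu+P_1\sinh\nu,\qquad P'=(P_1\cosh\nu+E\sinh\nu,\,P_2,\,P_3).
\end{equation}
It scatters as $t\to\infty$ if and only if $u$ does.
\end{lem}

\begin{proof}
For large $R$, the solution $z$ with data $(1-\chi(x/R))\vec u(0)$ is small. So it is entire and lies in $L^3_tL^6_x\cap L^4_{t,x}$ on $\R^{1+3}$. By finite speed of propagation, $z$ agrees with $u$ in $\Gamma=\{|x|>2R+|t|\}$ wherever both are defined. We extend $u$ to $\Gamma$ by $z$.

Let $T'>2R|\sinh\nu|$. For $s\ge T'$, let $D_s$ be the region between the hyperplanes $t=0$ and $t\cosh\nu-x_1\sinh\nu=s$. The second of these carries $\vec u'(s)$. The set $D_s\setminus\Gamma$ is contained in a slab $0\le t\le T_s$, with $T_s$ locally bounded in $s$.

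Approximate $\vec u(0)$ by $C_0^\infty$ data, and extend the resulting solutions $u_n$ to $\Gamma$ in the same way. For large $n$ they are smooth on $D_s$, with bounded support there. We have continuous dependence on $[0,T_s]$, and also globally for small data. Hence $1_{D_s}u_n^3$ converges in $L^1_tL^2_x$, and $1_{D_s}\dot u_n$ converges in $L^\infty_tL^2_x$. The free energy identity for $u_n-u_l$ in $D_s$ gives
\[
 \|\vec u_n'(s)-\vec u_l'(s)\|^2\lec_\nu\|\vec u_n(0)-\vec u_l(0)\|^2+\iint_{D_s}|u_n^3-u_l^3|\,|\dot u_n-\dot u_l|\,dx\,dt.
\]
The right side tends to $0$ as $n,l\to\infty$, locally uniformly in $s$. So $\vec u'$ is a locally uniform limit in $\HH$ of solutions, and is itself a solution. The divergence theorem, applied to \eqref{cons} in $D_s$, gives \eqref{EP} for $u_n$, and hence for $u$.

Finally, $u\in L^4(D_{T'})$. So $u\in L^4_{t,x}(t>0)$ if and only if $u'\in L^4_{t,x}(t>T')$, and Corollary~\ref{cor:L4} applies.
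\end{proof}

\section{Global dynamics}

We begin with the trichotomy in terms of the energy $E$.

\begin{prop}\label{prop:tri}
There is $\e_0>0$ such that for $0<\e\le\e_0$, every nonscattering solution on $[0,\infty)$ with $E\le m+\e^2$ satisfies $d(\vec u(t))\le C_*\e$ for all large $t$. In particular, every solution on $[0,\infty)$ with $E<m$ scatters.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:trap}, it suffices to show that $\dist(\vec u(t),\A)<\delta_*$ for all large $t$. If no $\e_0$ has this property, there are nonscattering solutions $u_n$ on $[0,\infty)$ with $E(\vec u_n)\le m+1/n$, each of which has $\dist(\vec u_n(t),\A)\ge\delta_*$ at arbitrarily large times. By \eqref{bdd}, we may move their time origins forward so that they are uniformly bounded on $[0,\infty)$. Choose one of those times $t_n\ge n$ so large that $|S(t_n)u_n^\pm|_*\le1/n$. Then $u_n(t_n+\cdot)$ is quiet. Since $m_*=m$, this contradicts Proposition~\ref{prop:cpt}.

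A nonscattering solution with $E\le m$ satisfies the conclusion for every $\e\le\e_0$. Hence $d(\vec u(t))\to0$, and $E=m$.
\end{proof}

To construct the nine sets, we use a two-dimensional family of radial data, in the spirit of~\cite{NS1}:
\[
 f_{r,\alpha}=\bigl((1+r\cos\alpha)Q,\ (r\sin\alpha)Q\bigr),\qquad0<r\ll1,\quad\alpha\in\R/2\pi\mathbb Z.
\]
These data have $P=0$ and
\begin{equation}\label{Ecirc}
 E(f_{r,\alpha})=m-m\bigl((1+r\cos\alpha)^2-1\bigr)^2+\tfrac12mr^2\sin^2\alpha.
\end{equation}

\begin{lem}\label{lem:arcs}
For all small $r$, we have $f_{r,\alpha}\in\B_+$ for $0\le\alpha\le\pi/2$, and $f_{r,\alpha}\in\Sc_+$ for $\pi\le\alpha\le3\pi/2$.
\end{lem}

\begin{proof}
For $\alpha=0$ and $\alpha=\pi$ we have $E<m$, and the solution is even in $t$. For $\alpha=0$, $\|u(0)\|_{H^1}^2>4m$. By Lemma~\ref{lem:var} the solution is not entire, so $f_{r,0}\in\B_+$. For $\alpha=\pi$, $\|u(0)\|_{H^1}^2<4m$, and this inequality persists by \eqref{well}. The solution is then bounded, hence global, and $f_{r,\pi}\in\Sc_+$ by Proposition~\ref{prop:tri}. Since $\Sc_+$ and $\B_+$ are open and disjoint, it remains to show that both arcs lie in $\Sc_+\cup\B_+$.

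If this fails, there are $r_n\to0$ and $\alpha_n$ with $\sin\alpha_n\cos\alpha_n\ge0$ such that the corresponding solutions $u_n$ exist on $[0,\infty)$ and do not scatter. They are uniformly bounded by \eqref{bdd}. By \eqref{Ecirc} and Proposition~\ref{prop:tri}, $d(\vec u_n(t))\lec r_n$ for large $t$, depending on $n$. By \eqref{free}, $S(-t)g\wto0$ as $t\to\infty$, uniformly for $g\in\QQ$. Hence $\|u_n^+\|\lec r_n$. Also $u_n^-=\vec u_n(0)\to\vec Q$.

It follows that $u_n(t_n+\cdot)$ is quiet whenever $t_n\to\infty$, and then $\dist(\vec u_n(t_n),\A)\to0$ by Proposition~\ref{prop:cpt}. For bounded $t_n$ the same holds by continuous dependence, since $\vec Q\in\A$. Therefore $\sup_{t\ge0}\dist(\vec u_n(t),\A)\to0$, and Proposition~\ref{prop:trap} gives
\[
 \sup_{t\ge0}d(\vec u_n(t))\lec r_n.
\]

A radial function which is $O(r_n)$-close to $Q(\cdot-y)$ is equally close to $Q(\cdot+y)$, which forces $|y|\lec r_n$. The sign of the nearby ground state cannot change, by continuity in $t$. So $v=u_n-Q$ satisfies $\|\vec v(t)\|\lec r_n$ for all $t\ge0$. From $\ddot v+L_+v=3Qv^2+v^3$ we see that $\lambda=\LR{\dot v+kv|\rho}$ solves
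\[
 \dot\lambda=k\lambda+O(r_n^2).
\]
Since $\lambda$ is bounded on $[0,\infty)$, this implies $|\lambda(0)|\lec r_n^2$. On the other hand, $\LR{Q|\rho}>0$ and $\sin\alpha_n\cos\alpha_n\ge0$, so
\[
 |\lambda(0)|=r_n|\sin\alpha_n+k\cos\alpha_n|\LR{Q|\rho}\gtrsim r_n.
\]
This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vec u(0)\in\HH^\e$, and suppose that $u$ does not blow up in positive time. Then $E\ge0$ by Lemma~\ref{lem:bdd}. Rotate so that $P=(P_1,0,0)$. If $E\le|P|$, then by \eqref{EP} some boost has $E'<m$. It scatters by Proposition~\ref{prop:tri}, and so does $u$ by Lemma~\ref{lem:Lor}. If $E>|P|$, the boost with $\tanh\nu=-P_1/E$ gives the normalized solution $u'$, whose energy is $E_{\min}<m+\e^2$. The same two results show that (S) or (T) holds.

If (T) holds and $\e_0$ is small, then $\|u'(t)\|_4\ge\frac12\|Q\|_4$ for large $t$. So neither $u'$ nor $u$ scatters. This proves the trichotomy in positive time, and time reversal gives it in negative time.

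The sets $\Sc_+$ and $\B_+$ are open, and so are their analogues $\Sc_-$ and $\B_-$ for negative time. The data of types (1)--(4) are the intersections of $\HH^\e$ with two of these sets, so they form open sets.

Finally, choose $r$ so small that Lemma~\ref{lem:arcs} applies and the circle $\{f_{r,\alpha}\}$ lies in $\HH^\e$. Time reversal acts on the circle by $\alpha\mapsto-\alpha$. Hence the four closed arcs
\[
 [0,\tfrac\pi2],\qquad[\tfrac\pi2,\pi],\qquad[\pi,\tfrac{3\pi}2],\qquad[\tfrac{3\pi}2,2\pi]
\]
lie in $\B_+$, $\Sc_-$, $\Sc_+$ and $\B_-$, respectively. The points $\alpha=0,\frac\pi2,\pi,\frac{3\pi}2$ are therefore of the types BB, BS, SS and SB. The second and the fourth arc each join a point of $\B_+$ to a point of $\Sc_+$. By connectedness, each contains a point in neither set, which is trapped in positive time. This gives the types TS and TB, and their time reversals give ST and BT. The ground state itself is of type TT.
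\end{proof}

\end{document}
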